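# A short proof of the Wen–Zhu blow-up criteria for the compressible Navier–Stokes equations with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wen and Zhu proved that, if $\lambda<29\mu/3$, a strong solution of the isentropic compressible Navier–Stokes equations in $\mathbb R^3$ continues as long as a sufficiently high finite Lebesgue norm of the density stays bounded. We give a short proof. It omits the energy estimate for $\nabla u$ and replaces the case analysis behind the constant $29/3$ by one discriminant. It also gives the explicit exponent $\max\{4\gamma,63\}$. The same scheme proves their second theorem, on heat-conducting flows, for all physical viscosities. The only result on these equations that we quote is local well-posedness.

## 1. Introduction

### Setting

We work on $\mathbb R^3$ and write $\|\cdot\|_p$ for the $L^p$ norm. Put
$$D^1_0=\{f\in L^6:\nabla f\in L^2\},\qquad D^{2,p}=\{f:\nabla^2f\in L^p\},\qquad \dot f=f_t+u\cdot\nabla f.$$
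The viscosities satisfy $\mu>0$ and $2\mu+3\lambda\ge0$. Let $\nu=\mu+\lambda>0$ and $L=\mu\Delta+\nu\nabla\operatorname{div}$. The equations are
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u+\nabla P=Lu. \tag{1}$$
In the *isentropic system*, $P=\rho^\gamma$ with $\gamma>1$. In the *full system*, $P=\rho\theta$ and
$$\rho\dot\theta+P\operatorname{div}u=\Delta\theta+Q(\nabla u),\qquad Q(A)=\tfrac\mu2|A+A^T|^2+\lambda(\operatorname{tr}A)^2. \tag{2}$$
As in [WZ], the other physical constants play no role and are set to $1$. Statements about $\theta$ concern only the full system.

Fix $q\in(3,6]$. The data satisfy $0\le\rho_0\in L^1\cap H^1\cap W^{1,q}$ and $u_0,\theta_0\in D^1_0\cap D^{2,2}$, together with
$$Lu_0-\nabla P_0=\sqrt{\rho_0}\,g_1,\qquad \Delta\theta_0+Q(\nabla u_0)=\sqrt{\rho_0}\,g_2,\qquad g_1,g_2\in L^2.$$
A *strong solution* on $[0,T]$ has $0\le\rho\in C_t(L^1\cap H^1\cap W^{1,q})$ and $\rho_t\in C_t(L^2\cap L^q)$. For $f=u,\theta$ it has
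$$f\in C_t(D^1_0\cap D^{2,2})\cap L^2_tD^{2,q},\qquad f_t\in L^2_tD^1_0,\qquad \sqrt\rho f_t\in L^\infty_tL^2.$$
In particular, on $[0,T]$ the functions $\rho,u,\theta$ are bounded, $\nabla u\in L^2_tL^\infty$, and $\dot u,\dot\theta\in L^2_tD^1_0$.

**Local well-posedness** ([CCK] for the isentropic system, [CK] for the full one). *Such data generate a unique strong solution on some interval $[0,T]$. The time $T>0$ depends only on the parameters and on an upper bound for*
$$\|\rho_0\|_{L^1\cap H^1\cap W^{1,q}}+\|\nabla u_0\|_{H^1}+\|g_1\|_2\quad\big(+\ \|\nabla\theta_0\|_{H^1}+\|g_2\|_2\big). \tag{3}$$

Let $T^*$ be the maximal existence time.

### Results

**Theorem A.** *Suppose that $r\in(3,\frac72]$ satisfies*
$$\big((r-2)\nu-\mu\big)^2<(2r-1)\,\mu\,(2\nu+\mu). \tag{4}$$
*Put $m=\frac{3(r-1)}{r-3}$ and $q_1=\max\{4\gamma,m\}$. If $T^*<\infty$ for the isentropic system, then*
$$\sup_{t<T^*}\|\rho(t)\|_{q_1}=\infty.$$
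*For every $\lambda\le29\mu/3$ one can take $r=31/10$, so that $q_1=\max\{4\gamma,63\}$. Some admissible $r$ exists whenever $\lambda<(5+2\sqrt{10})\mu\approx11.32\,\mu$.*

To check the last two sentences, put $k=\nu/\mu$. For $r=31/10$, condition (4) reads $121k^2-1260k-420<0$. This convex polynomial equals $-420$ at $k=0$ and $-836/9$ at $k=32/3$, so it is negative in between. For $r=3$, condition (4) reads $k^2-12k-4<0$, that is, $k<6+2\sqrt{10}$. It then persists for $r$ slightly larger than $3$.

**Theorem B.** *If $T^*<\infty$ for the full system, then $\sup_{t<T^*}(\|\rho(t)\|_\infty+\|\theta(t)\|_\infty)=\infty$.*

### Previous results

Sun, Wang and Zhang [SWZ1] and Huang, Li and Xin [HLX] proved the isentropic criterion with $\|\rho\|_\infty$ for $\lambda<7\mu$. Wen and Zhu [WZ] proved Theorem A for $\lambda<29\mu/3$ with an unspecified large $q_1$. On the torus, integrability criteria under stronger restrictions on the viscosities are due to Choe and Jin [CJ] and Haspot [Ha]. Choe and Yang [CY] allow all viscosities, but their criterion also involves $\operatorname{div}u$.

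For the full system, [SWZ2] assumed $\lambda<7\mu$ and no vacuum, and [WZ] proved Theorem B for $\lambda<3\mu$. Huang and Li [HL] obtained a Serrin-type criterion. Feireisl, Wen and Zhu [FWZ] removed the restriction on the viscosities and need only an integral bound on $\theta$. So for Theorem B only the proof is offered as new.

### What is new

The proofs in [SWZ1, WZ], and the later variants known to me, pass through three energy estimates: for $\int\rho|u|^r$, then for $\int|\nabla u|^2$, then for $\int\rho|\dot u|^2$. We make three simplifications.

1. **The middle estimate is removed.** The dissipation in the first estimate gives $u\in L^r_tL^{3r}$. One interpolation then makes the third estimate a linear Gronwall inequality. We never test the momentum equation with $u_t$.
2. **The first estimate has no cases.** In [WZ, Lemma 3.1] it requires a dichotomy between two weighted integrals, subcases and an auxiliary function. Here it follows from one quadratic form in two variables.
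3. **Theorem B needs neither the middle estimate nor a higher moment of $u$.** Lemmas 4.2 and 4.3 of [WZ], which force $\lambda<3\mu$, are replaced by the fixed-time inequality (16).

The explicit exponent and the larger range of $\lambda$ in Theorem A come at no extra cost. We also include the final estimate of $\nabla\rho$, for which [WZ] refers to other papers.

The following ingredients are borrowed. The multiplier $|u|^{r-2}u$ and the estimate of $\dot u$ go back to Hoff [Ho]. The splitting $u=v+w$ and the logarithmic argument in Lemma 3 are from [SWZ1]. The correction $\int Q\theta$ in Section 4 is used in [WZ]. The case $s=\infty$ of (8) is used in [BFM], where the velocity is assumed bounded. The coercivity in Section 3 is an instance of the $p$-ellipticity of the Lamé operator, for which wider ranges are known [DLP].

## 2. Common tools

We prove both theorems by contradiction. Assume that $T^*<\infty$ and that the supremum in question is finite. Constants $C$ may depend on the solution but not on $t<T^*$, and estimates hold for almost every $t$.

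Mass is conserved and $m\ge15$, so in both cases
$$\|\rho\|_1+\|\rho\|_{12}+\|P\|_1+\|P\|_4\le C.$$
At almost every time the solution provides admissible initial data, with $g_1=\sqrt\rho\,\dot u$ and $g_2=\sqrt\rho\,(\dot\theta+\theta\operatorname{div}u)$. **It therefore suffices to bound the norms (3) along the solution.** Restarting close to $T^*$ then extends the solution beyond $T^*$.

Throughout, we write
$$X=\|\nabla\dot u\|_2,\qquad Y=\|\sqrt\rho\,\dot u\|_2,\qquad N=1+\|\nabla u\|_4^2.$$
By Sobolev's inequality, $\|\dot u\|_6\le CX$.

### Splitting and interpolation

Let $v=(\mu+\nu)^{-1}\nabla\Delta^{-1}P$ and $w=u-v$. Then
$$\operatorname{div}v=\frac{P}{\mu+\nu},\qquad Lv=\nabla P,\qquad Lw=\rho\dot u.$$
The Calderón–Zygmund and Sobolev inequalities give
$$\|\nabla v\|_p\le C\quad(2\le p\le4),\qquad \|v\|_s\le C_s\quad(6\le s<\infty), \tag{5}$$
$$\|\nabla^2v\|_p\le C\|\nabla P\|_p,\qquad \|\nabla^2w\|_p\le C\|\rho\dot u\|_p\qquad(1<p<\infty). \tag{6}$$
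By Sobolev's and Hölder's inequalities, it follows that
$$\begin{aligned}\|\nabla w\|_2+\|\nabla^2w\|_2&\le C(\|\rho\dot u\|_{6/5}+\|\rho\dot u\|_2)\le CY\quad\text{if }\|\rho\|_\infty\le C,\\ \|\nabla w\|_\infty&\le C(\|\rho\dot u\|_2+\|\rho\dot u\|_4)\le C(\|\rho\|_3+\|\rho\|_{12})X\le CX.\end{aligned} \tag{7}$$

For $f\in D^1_0\cap D^{2,2}$ we have the Gagliardo–Nirenberg inequality
$$\|\nabla f\|_4^2\le C\|f\|_s\|\nabla^2f\|_p,\qquad \tfrac1s+\tfrac1p=\tfrac12. \tag{8}$$
Indeed, $\int|\nabla f|^4=-\int f\cdot\operatorname{div}(|\nabla f|^2\nabla f)\le C\|f\|_s\|\nabla f\|_4^2\|\nabla^2f\|_p$.

### Hoff's inequality

Let $\mathcal Df=f_t+\operatorname{div}(fu)=\dot f+f\operatorname{div}u$, acting componentwise. Then $\mathcal D\rho=0$ and $\mathcal D(fg)=f\dot g+g\,\mathcal Df$. Also $\frac d{dt}\int f=\int\mathcal Df$ whenever $f,\mathcal Df\in L^1_{t,x}$.

From
$$\mathcal D\partial_jf=\partial_j\mathcal Df-\operatorname{div}(f\,\partial_ju)=\partial_j\dot f+\partial_jf\operatorname{div}u-\partial_ju\cdot\nabla f$$
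we obtain, in distributions,
$$\mathcal D\nabla f=\nabla\dot f+O(|\nabla u||\nabla f|),\qquad \mathcal D\operatorname{div}S=\operatorname{div}\big(\mathcal DS+O(|\nabla u||S|)\big). \tag{9}$$

The first lemma justifies the energy identity at the regularity of strong solutions.

**Lemma 1.** *On $[0,T]$ with $T<T^*$, let $z\in L^2_tD^1_0$ satisfy $\mathcal D(\rho z)=\operatorname{div}F+f$, where $F\in L^2_tL^2$ and $f\in L^2_tL^{6/5}$. Then $\int\rho|z|^2$ agrees almost everywhere with an absolutely continuous function on $[0,T]$, and*
$$\frac12\frac d{dt}\int\rho|z|^2=\int(f\cdot z-F:\nabla z).$$

*Proof.* Let $z_\epsilon$ be a mollification of $z$ in time. The product rule gives $\frac12\frac d{dt}\int\rho|z_\epsilon|^2=\int\mathcal D(\rho z_\epsilon)\cdot z_\epsilon$. Since $\rho_t=-u\cdot\nabla\rho-\rho\operatorname{div}u\in L^\infty_tL^{3/2}$, Friedrichs' commutator lemma gives $\partial_t(\rho z_\epsilon-(\rho z)_\epsilon)\to0$ in $L^2_{\rm loc}(0,T;L^{6/5})$. Since also $\rho u\in L^\infty_tL^3$, we get $\mathcal D(\rho z_\epsilon)\to\mathcal D(\rho z)$ in $L^2_{\rm loc}(0,T;(D^1_0)^*)$. The identity follows in distributions, and its right side lies in $L^1(0,T)$. ∎

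**Lemma 2.** $\ (Y^2)'+\mu X^2\le C\big(N^2+\|\mathcal DP\|_2^2\big)$.

*Proof.* Apply $\mathcal D$ to $\rho\dot u=\operatorname{div}\big(\mu\nabla u+(\nu\operatorname{div}u-P)I\big)$. By (9),
$$\mathcal D(\rho\dot u)=L\dot u+\operatorname{div}F,\qquad |F|\le C\big(|\nabla u|^2+|P||\nabla u|+|\mathcal DP|\big).$$
Lemma 1 and $\|P\|_4\le C$ give $\frac12(Y^2)'+\mu X^2\le\|F\|_2X\le C(N+\|\mathcal DP\|_2)X$. Now apply Young's inequality. ∎

### The density gradient

**Lemma 3.** *Suppose that $\|\rho\|_\infty+\|P\|_\infty+Y\le C$, that $X\in L^2(0,T^*)$, and that $\|\nabla P\|_l\le C(1+\|\nabla\rho\|_l)$ for $l=2,q$. Then $\|\rho\|_{H^1\cap W^{1,q}}+\|\nabla u\|_{H^1}\le C$.*

*Proof.* Let $R=e+\|\nabla\rho\|_2+\|\nabla\rho\|_q$. By (6), $\|\nabla^2u\|_l\le C(X+R)$ for $l=2,q$.

Up to a multiple of $P$, the matrix $\nabla v$ is a singular integral of $P$ whose kernel is $O(|y|^{-3})$ and has mean zero on spheres. Split this integral at $|y|=\delta<1$ and $|y|=1$, and use Morrey's inequality on the inner part. This gives
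$$\|\nabla v\|_\infty\le C\big(\delta^{1-3/q}\|\nabla P\|_q+\|P\|_\infty\log(e/\delta)+\|P\|_2\big).$$
Taking $\delta^{1-3/q}=1/R$ and using (7), we get $\|\nabla u\|_\infty\le C(X+\log R)$.

The continuity equation gives $(\partial_t+u\cdot\nabla)\nabla\rho=O(|\nabla u||\nabla\rho|+\rho|\nabla^2u|)$. The $L^l$ estimate for transport by a Lipschitz field yields
$$R'\le C\big(\|\nabla u\|_\infty R+\|\nabla^2u\|_2+\|\nabla^2u\|_q\big)\le C(X+\log R)R.$$
Gronwall's inequality for $\log R$ bounds $R$. Finally, $\|\nabla u\|_{H^1}\le C(Y+R)$ by (5)–(7). ∎

## 3. Proof of Theorem A

**Step 1: $u\in L^r(0,T^*;L^{3r})$.** Test the momentum equation with $\varphi=|u|^{r-2}u$:
$$\frac1r\frac d{dt}\int\rho|u|^r+\int\big(\mu\nabla u:\nabla\varphi+\nu\operatorname{div}u\operatorname{div}\varphi\big)=\int P\operatorname{div}\varphi. \tag{10}$$
The viscous integrand vanishes where $u=0$. At any other point, choose orthonormal coordinates in which $u=|u|e_1$ at that point. Put $a=\partial_1u_1$ and $d=\operatorname{div}u$. The integrand equals $|u|^{r-2}B$, where
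$$B=\mu|\nabla u|^2+\mu(r-2)|\nabla u_1|^2+\nu d\,\big(d+(r-2)a\big).$$
Clearly $|\nabla u_1|^2\ge a^2$. The diagonal entries of $\nabla u$ give $|\nabla u|^2\ge a^2+\frac12(d-a)^2$. Hence
$$B\ge\mu\big(r-\tfrac12\big)a^2+\big((r-2)\nu-\mu\big)ad+\big(\nu+\tfrac\mu2\big)d^2.$$
Condition (4) says exactly that this form is positive definite. It remains so if we first set aside a small part $c|\nabla u|^2$ of the term $\mu|\nabla u|^2$. Thus $B\ge c|\nabla u|^2$ for some $c>0$.

Let $J=\int|u|^{r-2}|\nabla u|^2$. Sobolev's inequality for $|u|^{r/2}$ gives $\|u\|_{3r}^r\le CJ$. By Hölder's inequality, the right side of (10) is at most
$$C\|P\|_{3r/(r+1)}\,\|u\|_{3r}^{(r-2)/2}\,J^{1/2}\le CJ^{1-1/r}\le\tfrac c2J+C.$$
Integrating (10) in time shows that $J\in L^1(0,T^*)$. Therefore
$$U:=1+\|u\|_{3r}\in L^r(0,T^*). \tag{11}$$

**Step 2: closing Hoff's inequality.** Let $\frac1p=\frac12-\frac1{3r}$. Apply (8) to $w$ with $s=3r$, and use (5) and (6):
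$$N\le C+C\|\nabla w\|_4^2\le C+CU\|\rho\dot u\|_p.$$
The definition of $m$ gives the exponent identity in
$$\rho|\dot u|=\rho^{1-1/r}\,\big(\sqrt\rho\,|\dot u|\big)^{2/r}\,|\dot u|^{1-2/r},\qquad \frac1p=\frac{1-1/r}{m}+\frac{2/r}{2}+\frac{1-2/r}{6}.$$
Since $\|\rho\|_m\le C$, Hölder's inequality yields $\|\rho\dot u\|_p\le CY^{2/r}X^{1-2/r}$.

Moreover $\mathcal DP=(1-\gamma)P\operatorname{div}u$, so $\|\mathcal DP\|_2\le C\|P\|_4\|\nabla u\|_4\le CN$. Lemma 2 and Young's inequality now give
$$(Y^2)'+\mu X^2\le C+C\,(U^rY^2)^{2/r}(X^2)^{1-2/r}\le C+CU^rY^2+\tfrac\mu2X^2.$$
By (11) and Gronwall's inequality,
$$Y\in L^\infty(0,T^*),\qquad X\in L^2(0,T^*). \tag{12}$$

**Step 3: conclusion.** Since $\operatorname{div}v=P/(\mu+\nu)\ge0$, the second line of (7) gives
$$\dot\rho=-\rho\operatorname{div}u\le-\rho\operatorname{div}w\le CX\rho.$$
Integrating along particle paths and using (12), we obtain $\|\rho\|_\infty\le C$. Hence $\|P\|_\infty\le C$ and $|\nabla P|\le C|\nabla\rho|$. Lemma 3 and (12) bound all the norms in (3), which is the desired contradiction. ∎

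## 4. Proof of Theorem B

Now $\rho$ and $\theta$ are bounded, and $\mathcal DP=\rho\dot\theta$. Write $Q=Q(\nabla u)$ and $Z=\|\sqrt\rho\,\dot\theta\|_2$.

**Step 1: three elementary bounds.** Testing the momentum equation with $u$ gives
$$\int\rho\dot u\cdot u+\mu\|\nabla u\|_2^2\le\frac1{4\nu}\|P\|_2^2\le C.$$
The first term is $\frac12\frac d{dt}\|\sqrt\rho\,u\|_2^2$, so $\|\sqrt\rho\,u\|_2\le C$. That term is therefore at least $-CY$, and the same inequality gives
$$\|\nabla u\|_2^2\le C(1+Y). \tag{13}$$

Next, (8) with $s=\infty$ and equation (2) give
$$\|\nabla\theta\|_4^2+\|\nabla^2\theta\|_2\le C\|\Delta\theta\|_2\le C(Z+N). \tag{14}$$

Finally, let $S$ be the trace-free symmetric part of $\nabla u$. Then
$$Q=2\mu|S|^2+(\lambda+\tfrac23\mu)(\operatorname{div}u)^2\ge2\mu|S|^2,\qquad \Delta u+\tfrac13\nabla\operatorname{div}u=2\operatorname{div}S.$$
The Calderón–Zygmund inequality for this Lamé system gives $\|\nabla u\|_4\le C\|S\|_4$. Hence
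$$N^2\le C+C\int Q^2. \tag{15}$$

**Step 2: the temperature equation controls $N$.** Let $\widetilde Q=Q(\nabla w)$. By (5) and (7),
$$\|\widetilde Q\|_2\le CN,\qquad \|Q-\widetilde Q\|_2\le CN^{1/2},\qquad \|\nabla\widetilde Q\|_{4/3}\le C\|\nabla w\|_4\|\nabla^2w\|_2\le CN^{1/2}Y.$$
Test (2) with $\widetilde Q$ at a fixed time and use (14):
$$\begin{aligned}\int Q^2&=\int Q(Q-\widetilde Q)+\int(\rho\dot\theta+P\operatorname{div}u)\widetilde Q+\int\nabla\theta\cdot\nabla\widetilde Q\\ &\le C\big(N^{3/2}+ZN+(Z+N)Y\big).\end{aligned}$$
With (15) and Young's inequality, this yields
$$N\le C(1+Y+Z). \tag{16}$$
Lemma 2 therefore becomes
$$(Y^2)'+\mu X^2\le C_1(1+Y^2+Z^2). \tag{17}$$

**Step 3: closing Hoff's inequality.** Put
$$W=|\nabla\dot u|+|\nabla u|^2+|\nabla\theta|^2+\rho|\dot\theta|,\qquad H=\int\big(\tfrac12|\nabla\theta|^2-Q\theta\big).$$
By (14) and (16), $\|W\|_2\le C(1+X+Y+Z)$. By (9), $|\mathcal DQ|\le C|\nabla u|W$, and
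$$\mathcal D\big(\tfrac12|\nabla\theta|^2-Q\theta\big)=\nabla\theta\cdot\nabla\dot\theta-Q\dot\theta+O(|\nabla u|W).$$
Testing (2) with $\dot\theta$ gives
$$\int(\nabla\theta\cdot\nabla\dot\theta-Q\dot\theta)=-Z^2-\int\rho\theta\dot\theta\operatorname{div}u.$$
The last integrand is also $O(|\nabla u|W)$. Hence, by (13),
$$H'+Z^2\le C\|\nabla u\|_2\|W\|_2\le C(1+Y)(1+X+Y+Z). \tag{18}$$

By (13) again, $|\int Q\theta|\le C(1+Y)$. So for a large constant $C_2$,
$$E:=Y^2+(C_1+2)H+C_2\ge1+\tfrac12Y^2+\|\nabla\theta\|_2^2.$$
Add $(C_1+2)$ times (18) to (17) and apply Young's inequality:
$$E'+\tfrac\mu2X^2+Z^2\le CE.$$
By Gronwall's inequality, $Y$ and $\|\nabla\theta\|_2$ are bounded, and $X$, $Z$ and $\|W\|_2$ belong to $L^2(0,T^*)$.

**Step 4: conclusion.** Apply $\mathcal D$ to (2). By (9),
$$\mathcal D(\rho\dot\theta)=\Delta\dot\theta+\operatorname{div}F+f,\qquad f=\mathcal DQ-\mathcal D(P\operatorname{div}u),$$
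where $|F|\le C|\nabla u||\nabla\theta|\le CW$. Since
$$\mathcal D(P\operatorname{div}u)=\rho\dot\theta\operatorname{div}u+P\big(\operatorname{div}\dot u+O(|\nabla u|^2)\big),$$
we have $|f|\le C(|\nabla u|+|P|)W$. By (5) and (7), $\|\nabla u\|_3\le C(1+Y)\le C$. Thus $\|F\|_2+\|f\|_{6/5}\le C\|W\|_2$, and Lemma 1 gives
$$\tfrac12(Z^2)'+\|\nabla\dot\theta\|_2^2\le C\|W\|_2\|\nabla\dot\theta\|_2.$$
It follows that $(Z^2)'\le C\|W\|_2^2$, so $Z$ is bounded.

Now (16) and (14) give $\|\nabla\theta\|_{H^1}\le C$. Therefore $\|\nabla P\|_l\le C(1+\|\nabla\rho\|_l)$ for $l=2,q$, and Lemma 3 applies. Finally, $\|g_1\|_2=Y$ and $\|g_2\|_2\le Z+C\|\nabla u\|_2$ are bounded. All the norms in (3) are thus bounded, which is the desired contradiction. ∎
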